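\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,fullpage,xspace}

\def\DSlong{\textsc{Dominating Set}\xspace}
\def\collapse{\textnormal{coNP} $\subseteq$ \textnormal{NP/poly}\xspace}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\ee{\mathrm{e}}
\def\by{\mathbf{y}}
\def\Enc{\mathrm{Enc}}

\begin{document}

\title{Lossy Kernel Bounds for Dominating Set\\ on Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cygan, Grandoni and Hermelin proved that \DSlong in $d$-degenerate
graphs has no kernel of size $O(k^{(d-1)(d-3)-\delta})$ unless
\collapse. Their bound does not apply to preprocessing that may lose
a constant factor in the quality of the solution. Under the same
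assumption, we prove lower bounds that survive such a loss, and we
complement them with kernels.
\begin{itemize}
\item For all $d\geq4$ and $\delta>0$ there is an $\varepsilon>0$
  for which no $(1+\varepsilon)$-approximate kernel has size
  $O(k^{d(d-1)-\delta})$. The exponent is optimal: size
  $O(k^{d(d-1)})$ is attainable for every $\varepsilon>0$.
\item For every ratio $\alpha$ and all $d\geq2^{O(\alpha)}$, an
  $\alpha$-approximate kernel needs exponent at least
  $d^2/(2^{O(\alpha)}\log^5d)$. For $\alpha\geq2$, exponent
  $(d+1)\lceil d\,\ee^{2-\alpha}\rceil$ is attainable.
\end{itemize}
Thus the exponent stays at $d^{2-o(1)}$ for all ratios $o(\log d)$,
and drops to $d^{2-\Omega(1)}$ for ratios $\Omega(\log d)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A \emph{kernel} replaces, in polynomial time, an instance with
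parameter $k$ by an equivalent instance whose size is bounded in
terms of $k$. When this bound is a polynomial, one would like to know
its smallest possible exponent. Lower bounds on the exponent come
from the composition method~\cite{DvM,FS}, and usually assume that
coNP $\nsubseteq$ NP/poly. (A recent preprint~\cite{NPcoNP} recovers
several known exponents from NP $\neq$ coNP.)

A graph is \emph{$d$-degenerate} if it can be emptied by repeatedly
deleting a vertex of degree at most $d$. In such graphs, the \DSlong
problem, which asks for at most $k$ vertices whose closed
neighborhoods cover the graph, has a kernel of size $O(k^{(d+1)^2})$
by a theorem of Philip, Raman and Sikdar~\cite{PRS}. Cygan, Grandoni
and Hermelin~\cite{CGH} showed that a quadratic exponent is needed:
for $d\geq4$ and $\delta>0$, a kernel of size
$O(k^{(d-1)(d-3)-\delta})$ implies \collapse.

Is the quadratic exponent only the price of exactness? The
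\emph{$\alpha$-approximate} (or \emph{lossy}) kernels of Lokshtanov
\emph{et al.}~\cite{LPRS} make this question precise. Such a kernel
only has to turn $c$-approximate solutions of the reduced instance
into $c\alpha$-approximate solutions of the original one. The
composition of~\cite{CGH} says nothing about these kernels, because
its YES- and NO-instances have optima that differ by a vanishing
fraction. Eiben \emph{et al.}~\cite{EKMPS}, in their work on lossy
kernels for connected domination, asked whether a lossy kernel for
\DSlong in biclique-free graphs can beat the bound of~\cite{CGH}.
Fomin \emph{et al.}~\cite{FLLSTZ} studied the analogous question for
\textsc{$d$-Hitting Set}, and related the case of \textsc{Vertex
Cover} to Ruzsa--Szemer\'edi graphs.\\

\noindent\textbf{Our results:} We strengthen the theorem
of~\cite{CGH} for every $d\geq4$. The exponent rises to $d(d-1)$, and
the bound holds against kernels with a constant ratio
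$1+\varepsilon$ (Theorem~\ref{thm:small}). For lossy kernels this
exponent is best possible (Theorem~\ref{thm:ub-small}). Since
$d$-degenerate graphs are $K_{d+1,d+1}$-free, the question
of~\cite{EKMPS} has a negative answer for ratios close to one. We
then show that no constant ratio, and indeed no ratio $o(\log d)$,
brings the exponent below $d^{2-o(1)}$ (Theorem~\ref{thm:large}).
This range of ratios is also best possible
(Theorem~\ref{thm:ub-large}). Table~\ref{tab} lists the bounds. For
large ratios, a factor $\log^5d$ and the base of the exponential in
$\alpha$ remain undetermined.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Ratio & Lower Bound & Upper Bound\\ \hline
exact (earlier work) & $(d-1)(d-3)-\delta$~\cite{CGH}
  & $(d+1)^2$~\cite{PRS}\\ \hline
$1+\varepsilon$ & \ $d(d-1)-\delta$, for
  $\varepsilon\leq\varepsilon_0(d,\delta)$\ \ & $d(d-1)$\\ \hline
\ $2\leq\alpha\leq(\log d)/C$\ \ & $d^2/(2^{C\alpha}\log^5d)$
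  & \ $(d+1)\lceil d\,\ee^{2-\alpha}\rceil$\ \ \\ \hline
\end{tabular}
\end{center}
\caption{Kernel exponents for \DSlong in $d$-degenerate graphs,
$d\geq4$. Here $C$ is an absolute constant. The last two rows are
proved below.}
\label{tab}
\end{table}

Both lower bounds keep the architecture of~\cite{CGH}. An enforcement
graph makes a solution leave a few ``blue'' vertices undominated, and
these vertices spell out the address of an input instance. Our main
task is to make this mechanism robust against a constant fraction of
additional vertices. For large ratios we also need a different notion
of composition, because the usual OR-compositions cannot work there
(Remark~\ref{rem:two}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lossy Kernelization Lower Bounds}
\label{sec:tools}

We write $\gamma(G)$ for the domination number of $G$, and
$[n]=\{1,\ldots,n\}$. Logarithms are binary. Following~\cite{LPRS},
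an \emph{$\alpha$-approximate kernel} of size $f$ consists of two
polynomial-time algorithms. The first reduces $(G,k)$ to an instance
$(G',k')$ with $|V(G')|+|E(G')|+k'\leq f(k)$. The second sees both
instances, and lifts any dominating set $D'$ of $G'$ to a dominating
set $D$ of $G$ with
\begin{equation}\label{eq:lossy}
\frac{\min\{|D|,k+1\}}{\min\{\gamma(G),k+1\}}\leq
\alpha\cdot\frac{\min\{|D'|,k'+1\}}{\min\{\gamma(G'),k'+1\}}.
\end{equation}

Gap-creating compositions were introduced in~\cite{LPRS}. In our
variant only one of the input formulas matters, and its index is
hidden in further formulas. A \emph{pointer} is a tuple
$\Phi=(\psi_{i,0},\psi_{i,1})_{i\in[r]}$ of Boolean formulas. It
\emph{points to} $j\in\{0,1\}^r$ if, for every $i$, the formula
$\psi_{i,j_i}$ is satisfiable and $\psi_{i,1-j_i}$ is not.

\begin{definition}[pointed $(\alpha,c)$-composition]
Fix $d$, $\alpha\geq1$ and $c>0$. A \emph{pointed
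$(\alpha,c)$-composition} consists, for every large $n$, of positive
integers $r=\Theta(\log n)$ and $k$ with $2^r\geq k^c$, and a circuit
of size $n^{O(1)}$. The circuit receives a pointer $\Phi$ and a tuple
$\by=(y_j)_{j\in\{0,1\}^r}$ of formulas, all formulas having length
$n$. It outputs a $d$-degenerate graph $H$ such that, whenever $\Phi$
points to $j$,
\begin{itemize}
\item $\gamma(H)\leq k$ if $y_j$ is satisfiable, and
\item $\gamma(H)>\alpha k$ if $y_j$ is unsatisfiable.
\end{itemize}
\end{definition}

The second condition must hold even if other formulas $y_{j'}$ are
satisfiable. The next proof combines the counting idea
of~\cite{DvM,FS} with a hybrid argument.

\begin{lemma}\label{lem:comp}
If a pointed $(\alpha,c)$-composition exists, then \DSlong in
$d$-degenerate graphs has neither an $\alpha$-approximate kernel nor
an ordinary kernel of size $O(k^{c-\delta})$ for any $\delta>0$,
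unless \collapse.
\end{lemma}

\begin{proof}
Suppose that there is such an approximate kernel, and let $n$ be
large. Let $K(\Phi,\by)$ be the reduced instance obtained from
$(H,\lceil\alpha k\rceil)$. It can be encoded with exactly $2^{r-1}$
bits. For each encoding $q$ fix a minimum dominating set $o(q)$ of
the encoded graph. If $\gamma(H)\leq k$, then by~\eqref{eq:lossy}
lifting $o(K(\Phi,\by))$ gives at most $\alpha k$ vertices. If
$\gamma(H)>\alpha k$, it does not. So whenever $\Phi$ points to $j$,
a polynomial-size circuit decides $y_j$ from $\Phi$, $\by$ and
$o(K(\Phi,\by))$. The same is true for an ordinary kernel, if we run
it on $(H,k)$ and let $o(q)$ be the answer to $q$.

Let $\cY$ and $\cN$ be arbitrary distributions on the satisfiable and
the unsatisfiable formulas of length $n$, respectively. We claim that
some nondeterministic circuit $C$, of size bounded by a fixed
polynomial in $n$, satisfies
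\begin{equation}\label{eq:adv}
\Pr_{y\sim\cN}[C\text{ accepts }y]-
\Pr_{y\sim\cY}[C\text{ accepts }y]\geq\frac1{4r}.
\end{equation}
Let $\Pi(\Phi,j,q)=\{y_j:K(\Phi,\by)=q\}$, where $\by$ ranges over
all tuples. Membership in this set is certified by $\by$.

Suppose first that $\cN(\Pi(\Phi,j,q))\geq1/4$ for some $q$ and some
$\Phi$ pointing to $j$. With $\Phi$, $j$, $q$ and $o(q)$ hardwired, a
circuit can guess a certificate for $y\in\Pi(\Phi,j,q)$ and then
decide $y$. It can therefore accept exactly the unsatisfiable members
of $\Pi(\Phi,j,q)$, which gives~\eqref{eq:adv}.

Now suppose that there is no such triple. There are $2^{n^{O(1)}}$
triples $(\Phi,j,q)$ in all. By Hoeffding's inequality, some list of
$n^{O(1)}$ formulas estimates every $\cN(\Pi(\Phi,j,q))$ with error
less than $1/8$. Let $C'$ be a nondeterministic circuit that accepts
$(\Phi,j)$ iff, for some $q$, at least $3/8$ of the list lies in
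$\Pi(\Phi,j,q)$. Then $C'$ rejects whenever $\Phi$ points to $j$. On
the other hand, take any $\Phi$, draw the $y_j$ independently from
$\cN$, and let $q$ be the most likely value of $K(\Phi,\by)$. Then
\[
\prod_j\cN(\Pi(\Phi,j,q))\geq\Pr[K(\Phi,\by)=q]\geq2^{-2^{r-1}}.
\]
So at least half of the factors are at least $1/2$, and $C'$ accepts
$(\Phi,j)$ for at least half of all $j$. Hence for some fixed $j$ it
accepts with probability at least $1/2$ when the entries of $\Phi$
are drawn independently from $\cN$. Switch the distributions of
$\psi_{1,j_1},\ldots,\psi_{r,j_r}$ to $\cY$, one at a time. At the
end the acceptance probability is zero, so one switch lowers it by at
least $1/(2r)$. Fixing the other entries suitably
gives~\eqref{eq:adv}.

By the minimax theorem there is a distribution on circuits under
which every unsatisfiable formula is accepted with probability at
least $1/(4r)$ higher than every satisfiable one. A threshold of
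$O(r^2n)$ suitably sampled circuits then accepts exactly the
unsatisfiable formulas of length $n$. This is again a
nondeterministic circuit of polynomial size, so \collapse. \qed
\end{proof}

Two further tools are used in both compositions. The first is a good
code. By~\cite{Spielman}, there is a constant $\theta>0$ such that
for every large $w$ some binary code of length $w$ has
$\lfloor\theta w\rfloor$ message bits, distance at least $\theta w$,
and an encoding circuit of size $O(w)$. Appending the complement to
each codeword and taking the support gives sets
$\Enc(X)\subseteq[2w]$ with
\begin{equation}\label{eq:code}
|\Enc(X)|=w,\qquad
|\Enc(X)\cap\Enc(X')|\leq(1-\theta)w\quad\text{for }X\neq X'.
\end{equation}

The second is an example of Puccetti, Rigo, Wang and Wang. It splits
a bit into three integers of constant entropy, none of which reveals
anything about the bit. Call a random variable $g$ \emph{geometric}
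if $\Pr[g=i]=2^{-i-1}$ for $i\geq0$. Its mean is $1$ and its variance
is $2$.

\begin{lemma}[{\cite[Section 2]{PRWW}}]\label{lem:share}
For each $c\in\{0,1\}$ there are dependent geometric variables
$g_1,g_2,g_3$ with $2^{g_1}+2^{g_2}-2\cdot2^{g_3}=c$.
\end{lemma}

\begin{proof}
Draw a geometric $g$ and a fair coin. For $c=0$ take $(g,g,g)$. For
$c=1$ take $(g+1,0,g)$ or $(0,g+1,g)$, according to the coin. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ratios Close to One}

This section proves the following theorem.

\begin{theorem}\label{thm:small}
For every $d\geq4$ and $\delta>0$ there is an $\varepsilon>0$ such
that \DSlong in $d$-degenerate graphs has neither a
$(1+\varepsilon)$-approximate kernel nor an ordinary kernel of size
$O(k^{d(d-1)-\delta})$, unless \collapse.
\end{theorem}

Fix a small $\sigma>0$, and let $N$ be the least power of two with
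$N\geq n^{3/\sigma}$. In this section, implied constants may depend
on $d$ and $\sigma$. \emph{Quasilinear} means $N\log^{O(1)}N$, and
running times refer to a random-access machine.

\subsection{The Enforcement Graph}

\noindent\textbf{Encoding gadget:} Addresses are represented by
induced matchings, in the sense of Ruzsa and Szemer\'edi~\cite{RS}.
As in~\cite{AMS,FLNRRS}, we separate the matchings by inner products.
Lemma~\ref{lem:share} lets us keep their size linear. A
\emph{matching} in $[N]^a$ is a set of tuples, any two of which
differ in every coordinate.

\begin{lemma}\label{lem:rs}
Let $3\leq a\leq d$. There is a constant $B$ such that, for large
$N$, there is a set $\cU$ of at least $N^{a-1-\sigma}$ indices with
the following property. Each $u\in\cU$ has a matching
$\cM_u\subseteq[N]^a$ of size $(1-o(1))N$ and colorings
$\chi_{u,1},\ldots,\chi_{u,a}:[N]\to[B]$ such that, writing
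$\chi_u(e)=(\chi_{u,s}(e_s))_{s\in[a]}$,
\[
\chi_u(e)\neq\chi_u(e')\quad\text{whenever }e\in\cM_u,\
e'\in\cM_{u'},\ u'\neq u.
\]
Given a fixed table of $O(N)$ bits, one can test whether $u\in\cU$
and compute $\cM_u$ and the colorings in quasilinear time.
\end{lemma}

\begin{proof}
Let $q$ be a large constant power of two, and put
$Q=\{0,\ldots,q-1\}$, $m=\lfloor\log N/(\log q+4a)\rfloor$ and
$h=(a-1)m$. Identify $[N]$ with $Q^m\times\{0,1\}^L$, where
$4h\leq L\leq4am+O(1)$. If a string $\kappa\in\{0,1\}^L$ begins with
$0^{i_1}1\cdots0^{i_h}1$, put $F(\kappa)=(2^{i_1},\ldots,2^{i_h})$.
If it has fewer than $h$ ones, put $F(\kappa)=0$.

We first construct, for each $c\in\{0,1\}^h$, a matching
$\cK_c\subseteq(\{0,1\}^L)^a$ of size at least $(1-2/h)2^L$ whose
members satisfy $F(\kappa_1)+F(\kappa_2)-2F(\kappa_3)=c$. Run the
experiment of Lemma~\ref{lem:share} independently for the $h$ bits of
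$c$. An outcome consists of $h$ coins and $h$ values of $g$, say with
sum $S$, and has probability $2^{-S-2h}$. By Chebyshev's inequality,
$S\leq2h$ with probability at least $1-2/h$. For each outcome with
$S\leq2h$ create $2^{L-S-2h}$ tuples, in which $\kappa_1$, $\kappa_2$
and $\kappa_3$ are to begin with the prefixes that encode the three
exponent vectors. These prefixes have length at most $S+2h\leq L$.
The entries of each exponent vector are independent and geometric. So
in each of the three positions a prefix of length $l$ has probability
$2^{-l}$, and is required by at most $2^{L-l}$ tuples. Hence the
prefixes in each position extend to distinct strings. Set
$\kappa_s=\kappa_1$ for $s>3$.

Next let $u=(u_2,\ldots,u_a)\in(Q^m)^{a-1}=Q^h$. For $x_1\in Q^m$ put
$x_s=(x_1+u_s)\bmod q$ for $s\geq2$. Then
$u=(x_s-x_1)_{s\geq2}+qc$ for a carry vector $c\in\{0,1\}^h$. Let
$\cM_u$ consist of the tuples $((x_s,\kappa_s))_{s\in[a]}$, for all
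$x_1$ and all $(\kappa_s)_s$ in the corresponding $\cK_c$. Each $x_s$
determines $x_1$, so $\cM_u$ is a matching of size at least
$(1-2/h)N$. Its members satisfy
\[
u=(x_s-x_1)_{s\geq2}+q\bigl(F(\kappa_1)+F(\kappa_2)-2F(\kappa_3)\bigr).
\]
Grouping the terms by $s$ gives maps $f_s:[N]\to\Z^h$, independent of
$u$, with $\sum_sf_s(e_s)=u$ for all $e\in\cM_u$.

By the Gilbert--Varshamov bound there is a binary code of length $h$,
rate at least $1-\sigma/(2a)$ and distance at least $\zeta h$, for a
constant $\zeta>0$. Consider the vectors in $Q^h$ for which, in each
of the $\log q$ binary places, the $h$ digits form a codeword. Let
$\cU$ consist of those with the most common Euclidean norm. Then
$|\cU|\geq q^{(1-\sigma/(2a))h}/(hq^2)\geq N^{a-1-\sigma}$ if $q$ and
then $N$ are large. For distinct $u,u'\in\cU$,
\begin{equation}\label{eq:sep}
\frac{\langle u,u\rangle-\langle u,u'\rangle}{hq^2}
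=\frac{\|u-u'\|_2^2}{2hq^2}\in\Bigl[\frac{\zeta}{2q^2},\frac12\Bigr].
\end{equation}
Cut $\T=\mathbb{R}/\Z$ into $B=\lceil2aq^2/\zeta\rceil$ equal
half-open arcs, and let $\chi_{u,s}(v)$ be the arc containing
$\langle u,f_s(v)\rangle/(hq^2)$. If $e\in\cM_u$ and $e'\in\cM_{u'}$
had the same colors, summing over $s$ would put the number
in~\eqref{eq:sep} at distance less than $a/B\leq\zeta/(2q^2)$ from an
integer, a contradiction.

The table stores the code, the norm and all $\cK_c$. It has
$2^{5am+O(\log m)}=O(N)$ bits when $\log q\geq2a$. With it, every
tuple and every color is computed in time $\log^{O(1)}N$. \qed
\end{proof}

Apply the lemma with $a=d$ to get $\cU,\cM,\chi$, and with
$a=d-1\geq3$ to get $\cU',\cM',\chi'$. Let
$\Omega=[d-1]\times[d]\times[N]$. A \emph{hyperedge} is a pair
$(\ell,e)$ with $\ell\in[d-1]$ and $e\in\bigcup_{u\in\cU}\cM_u$. We
regard it as the subset $\{(\ell,s,e_s):s\in[d]\}$ of $\Omega$. An
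\emph{address} is a tuple
$A=(u_0,u_1,\ldots,u_{d-1})\in\cU'\times\cU^{d-1}$. There are at
least $N^{d(d-1)-1-d\sigma}$ addresses.

For an address $A$, consider the families
$\{(\ell,e^\ell):\ell\in[d-1]\}$ with $e^\ell\in\cM_{u_\ell}$ for all
$\ell$ and $e^0:=(e^1_1,\ldots,e^{d-1}_1)\in\cM'_{u_0}$. There are
$(1-o(1))N$ of them, and all their hyperedges are pairwise disjoint.
The \emph{pattern} of such a family is
$(\chi'_{u_0}(e^0),\chi_{u_1}(e^1),\ldots,\chi_{u_{d-1}}(e^{d-1}))$.
There are $O(1)$ patterns. So for some $w=\Theta(N)$, independent of
$A$, at least $2w$ families share a pattern. Take the
lexicographically first such pattern and its first $2w$ families. We
call these the \emph{bundles} $\beta_{A,1},\ldots,\beta_{A,2w}$ of
$A$. Let $S_A\subseteq\Omega$ be the union of their hyperedges.

\begin{lemma}\label{lem:bundle}
Every hyperedge contained in $S_A$ belongs to a bundle of $A$. If all
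hyperedges of $\beta_{A',p}$ are contained in $S_A$, then $A'=A$.
\end{lemma}

\begin{proof}
If $(\ell,e)\subseteq S_A$, then $\chi_{u_\ell}(e)$ agrees with the
pattern chosen for $A$. So $e$ lies in $\cM_{u_\ell}$ and in no other
$\cM_u$. Since $\cM_{u_\ell}$ is a matching and $(\ell,e)$ meets a
bundle of $A$, it belongs to that bundle. In the second statement it
follows that $u'_\ell=u_\ell$ for $\ell\geq1$. Moreover, the tuple
$e^0$ of $\beta_{A',p}$ agrees with the chosen pattern under
$\chi'_{u_0}$, so $u'_0=u_0$. \qed
\end{proof}

\noindent\textbf{Choice gadget:} A \emph{batch} is a list of
$\lfloor\theta w/n^2\rfloor$ formulas of length $n^2$, read as a
message for $\Enc$. For an address $A$ and a batch $X$, let
$x(A,X)\in\{0,1\}^\Omega$ be the indicator vector of the union of the
hyperedges in the bundles $\beta_{A,p}$ with $p\in\Enc(X)$. Put
\[
\cL=\{x(A,X): A\text{ is an address, and the batch }X
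\text{ contains a satisfiable formula}\}.
\]
This set does not depend on the input of the composition. The choice
gadget makes every nearly optimal solution describe a vector close to
$\cL$.

We use short PCPs of proximity~\cite{BGHSV} (see also~\cite{Dinur}),
in the following form. For all $\rho',\sigma'>0$ there is an $\eta>0$
such that every circuit of size $S$ has a list of $O(S^{1+\sigma'})$
\emph{tests}. Each test is a predicate on $O(1)$ bits of the input
$x$ and of an auxiliary string $\pi$. If the circuit accepts $x$,
then some $\pi$ satisfies all tests. If $x$ differs from every
accepted input in more than a $\rho'$ fraction of its bits, then
every $\pi$ violates more than an $\eta$ fraction of the tests.

Fix a constant $0<\rho\leq1$ with $d\rho N\leq\theta w$.

\begin{lemma}\label{lem:tests}
There are a positive integer $\Lambda\leq N^\sigma$ and a list of
$O(N\Lambda)$ tests, each reading $O(1)$ bits of
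$x\in\{0,1\}^\Omega$ and of an auxiliary string $\pi$, such that:
\begin{itemize}
\item for every $x\in\cL$ some $\pi$ satisfies all tests, and
\item if $(x,\pi)$ violates at most $2N\Lambda$ tests, then $x$ is
  within Hamming distance $\rho N$ of $\cL$.
\end{itemize}
\end{lemma}

\begin{proof}
Given the tables and the encoding circuit, a nondeterministic machine
recognizes $\cL$ in quasilinear time: it guesses $A$, $X$ and a
satisfying assignment, and computes $x(A,X)$. Nondeterministic
random-access machines are simulated by nondeterministic circuits
with polylogarithmic overhead~\cite{GS,PF}, so $\cL$ has such a
circuit of quasilinear size. Regard its witness as part of the input.
Add copies of $x$ until they make up at least half of the input, and
let the circuit check that the copies agree. Apply the PCP of
proximity with $\rho'=\rho/(2d^2)$ and $\sigma'=\sigma/2$. Then
identify the copies of $x$ again, and make the witness part of $\pi$.

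This gives $R=o(N^{1+\sigma})$ tests, of which more than $\eta R$
fail whenever $x$ is at distance more than $\rho N$ from $\cL$. Put
$\Lambda=\lceil R/N\rceil$ and repeat the list
$\lceil2N\Lambda/(\eta R)\rceil$ times. \qed
\end{proof}

For every $\omega\in\Omega$ and $i\in[\Lambda]$ we add a \emph{port
test} $(\omega,i)$, which reads $x_\omega$ and always accepts. The
tests are turned into a graph as in~\cite{FGLSS}. A \emph{view} is a
test together with a satisfying assignment to the bits that it reads.
The enforcement graph has:
\begin{itemize}
\item a red vertex for every view;
\item for every two views that disagree on some bit, a blue
  \emph{conflict vertex} adjacent to both;
\item for every hyperedge $e$ and every $i\in[\Lambda]$, a blue
  vertex $b_{e,i}$, adjacent to the view ``$x_\omega=1$'' of the port
  test $(\omega,i)$ for each $\omega\in e$.
\end{itemize}
Let $k_0$ be the number of views minus the number of tests. As $\cL$
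is nonempty, every test has a view, so $0\leq k_0=O(N\Lambda)$.

\subsection{The Overall Graph}

Let $2^r$ be the largest power of two not exceeding
$N^{d(d-1)-(d+1)\sigma}$. Given $\Phi$ and $\by$, form the $2^r$
formulas $y_j\wedge\bigwedge_i\psi_{i,j_i}$, with disjoint variables
for the conjuncts, and pad them to length $n^2$. If $\Phi$ points to
$j$, then one of these is satisfiable iff $y_j$ is. A batch holds at
least $N^{1-\sigma}$ formulas. So we can distribute all of them among
batches $X_A$, one for each address $A$, repeating formulas to fill
the space.

For every address $A$, every $p\in\Enc(X_A)$ and every
$i\in[\Lambda]$, add a red \emph{instance vertex} adjacent to the
$d-1$ vertices $b_{e,i}$ with $e\in\beta_{A,p}$. Finally, as
in~\cite{CGH}, add a vertex $z$ adjacent to all red vertices and to a
new leaf. This is the graph $H$. Let $k=1+k_0+w\Lambda$.

\begin{lemma}\label{lem:deg1}
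The graph $H$ has degeneracy at most $d$.
\end{lemma}

\begin{proof}
Delete the instance vertices, which have degree $d$. Every blue
vertex now has degree $2$ or $d$. Deleting these leaves a star. \qed
\end{proof}

\begin{lemma}\label{lem:gap1}
If some $X_A$ contains a satisfiable formula, then $\gamma(H)\leq k$.
Otherwise $\gamma(H)>k+\rho N\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $X_A$ contains a satisfiable formula, and extend
$x=x(A,X_A)$ to an assignment satisfying all tests. Take $z$, the
$k_0$ views that disagree with this assignment, and the $w\Lambda$
instance vertices of $A$. The views dominate all conflict vertices,
and all $b_{e,i}$ except those for which $x$ equals $1$ on $e$. By
Lemma~\ref{lem:bundle}, such an $e$ belongs to some $\beta_{A,p}$,
and necessarily $p\in\Enc(X_A)$. So $b_{e,i}$ is dominated by an
instance vertex.

Now suppose that no $X_A$ contains a satisfiable formula, but that a
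dominating set $D$ has size at most $k+\rho N\Lambda$. Replace the
leaf by $z$ and every blue vertex of $D$ by a red neighbor. We may
thus assume that $D$ consists of $z$ and red vertices. The views
outside $D$ agree pairwise, so they all agree with one assignment
$(x,\pi)$, and each test has at most one view outside $D$. Call a
test \emph{full} if it has none. Let $t$ be the number of full tests
plus the number of instance vertices in $D$. Then $|D|=1+k_0+t$, so
\[
t\leq(w+\rho N)\Lambda\leq2N\Lambda.
\]
Only full tests can be violated. By Lemma~\ref{lem:tests}, $x$ is
within distance $\rho N$ of some $x(A,X)$ in which $X$ contains a
satisfiable formula. In particular $X\neq X_A$.

The vector $x(A,X)$ is made of $(d-1)w$ disjoint hyperedges, and $x$
equals $1$ on all but at most $\rho N$ of them. Call $b_{e,i}$ a
\emph{target} if $e$ is one of these hyperedges and $x$ equals $1$ on
$e$. A view in $D$ that dominates a target dominates only one. It
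also agrees with $x$, so the other view of its port test is in $D$
too, and that test is full. An instance vertex dominates at most
$d-1$ targets. By Lemma~\ref{lem:bundle}, it dominates exactly $d-1$
only if its bundle is $\beta_{A,p}$ with
$p\in\Enc(X)\cap\Enc(X_A)$. By~\eqref{eq:code} there are at most
$(1-\theta)w\Lambda$ such vertices. Counting the targets gives
\[
\bigl((d-1)w-\rho N\bigr)\Lambda\leq(d-2)t+(1-\theta)w\Lambda
\leq\bigl((d-1-\theta)w+(d-2)\rho N\bigr)\Lambda.
\]
Hence $\theta w\leq(d-1)\rho N$, contrary to the choice of $\rho$.
\qed
\end{proof}

Since $k=O(N\Lambda)$, we have $\rho N\Lambda\geq\varepsilon k$ for a
constant $\varepsilon>0$. Since $k=O(N^{1+\sigma})$, we have
$2^r\geq k^{d(d-1)-\delta/2}$ if $\sigma$ is small enough. The graph
$H$ has polynomial size and depends on the input only through the
sets $\Enc(X_A)$, so a polynomial-size circuit computes it.
Lemmas~\ref{lem:deg1} and~\ref{lem:gap1} therefore give a pointed
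$(1+\varepsilon,d(d-1)-\delta/2)$-composition, and
Lemma~\ref{lem:comp} yields Theorem~\ref{thm:small}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Ratios}

The ratio in Theorem~\ref{thm:small} depends on $d$. We now prescribe
an arbitrary ratio.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that, for every $\alpha\geq1$
and $d\geq2^{C\alpha}$, \DSlong in $d$-degenerate graphs has no
$\alpha$-approximate kernel of size
$O\bigl(k^{d^2/(2^{C\alpha}\log^5d)}\bigr)$, unless \collapse.
\end{theorem}

In the previous construction, the undominated hyperedges could be
repaired at a tiny fraction of the cost of selecting an address. The
new encoding gadget makes these two costs comparable, however large
$d$ is. The new choice gadget then amplifies the gap.

\subsection{The Enforcement Graph}

\noindent\textbf{Encoding gadget:} An address $u$ will be selected by
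a set $C_u$, which meets all hyperedges except those of $u$. The
point of the next lemma is that the constant $7$ does not depend on
$a$.

\begin{lemma}\label{lem:thin}
There is an absolute constant $C_0$ with the following property. For
every $a\geq2$ and all sufficiently large $m$ there are a set $V$ and
a positive integer $M$ with $|V|,M\leq2^{C_0m\log^2a}$, and for each
$u\in\{0,1\}^{am}$ a set $C_u\subseteq V$ and pairwise disjoint sets
$e_{u,1},\ldots,e_{u,M}\subseteq V$, such that:
\begin{itemize}
\item[(a)] $|C_u|\leq7M$ and $|e_{u,p}|\leq C_0a\log^2a$;
\item[(b)] $C_{u'}\cap e_{u,p}=\emptyset$ iff $u'=u$;
\item[(c)] a circuit of size $m^{O(1)}$ decides, given $u$ and
  $v\in V$, whether $v\in C_u$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct a random hyperedge for each $u$, show that it contains
any given point with small probability, and then sample and make the
samples disjoint. Implied constants in this proof are absolute.

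\medskip\noindent\emph{Notation.}
For $x\in\{0,1\}^m$ let $E(x)\in\{0,1\}^h$ be the indicator vector of
$\Enc(x)$, where $h=\Theta(m)$. Define the additive map
$\phi_x:\Z^h\to\T$ by $\phi_x(z)=\langle E(x),z\rangle/h$. Write
$\|\cdot\|$ for the distance to $0$ in $\T$, and put
$\beta=\theta/8$. By~\eqref{eq:code},
\begin{equation}\label{eq:margin}
\|\phi_{x'}(E(x))-\phi_x(E(x))\|\geq4\beta\quad\text{for }x'\neq x.
\end{equation}
Let $t$ be least with $R:=2^t-1\geq3a$. Put $q=\lceil3/\beta\rceil$
and $\eta=1/(qt)$, so that $1/q+2\eta<\beta$. For $f\in(\Z^h)^t$ we
apply $\phi_x$ to each component, obtaining $\phi_x(f)\in\T^t$. For
$\lambda\in\{0,1\}^t$ and $z\in\Z^h$ let
$\lambda\otimes z=(\lambda_1z,\ldots,\lambda_tz)$.

Write $u=(u_1,\ldots,u_a)$ with $u_\ell\in\{0,1\}^m$. Let
$b_f(u)\in\F_2^K$ list the $at$ coordinates of
$\phi_{u_1}(f),\ldots,\phi_{u_a}(f)$, each rounded down to a multiple
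of $\eta$. Here $K=at\lceil\log(qt)\rceil$. Let $K'$ be least with
$2^{K'}>K$, and fix distinct nonzero $c_1,\ldots,c_K\in\F_2^{K'}$.

\medskip\noindent\emph{Probes.}
A probe $P$ has a value $P(u)$ for every $u$. There are two kinds,
both with $f\in(\Z^h)^t$.
\begin{itemize}
\item A \emph{hash probe} is a pair $(f,A)$ with
  $A\in\F_2^{K'\times K}$. Its value is $Ab_f(u)$.
\item A \emph{grid probe} is a tuple $(\ell,i,f,\omega)$ with
  $\ell\in[a]$, $i\in[3]$ and
  $\omega\in\{0,\eta,\ldots,(t-1)\eta\}^t$. The grid
  $\omega+(\frac1q\Z)^t$ cuts $\T^t$ into half-open cells, and the
  value is the cell containing $\phi_{u_\ell}(f)$.
\end{itemize}
A \emph{point} is a hash probe paired with a vector of $\F_2^{K'}$,
or a grid probe paired with one of its cells. Let $C^\circ_u$ be the
set of all points $(P,P(u))$.

\medskip\noindent\emph{The random hyperedge.}
Call a random vector in $\Z^h$ \emph{standard} if its entries are
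independent copies of $2^g$ with $g$ geometric. Fix $u$, and make the
following choices independently. Choose $A$, $\omega$ and a nonzero
$\lambda\in\{0,1\}^t$ uniformly. Choose a standard $z_{\lambda'}$ for
every nonzero $\lambda'\in\{0,1\}^t$. For every $\ell$, use
Lemma~\ref{lem:share} in each coordinate to choose a triple of
standard vectors with $z^{\ell,1}+z^{\ell,2}-2z^{\ell,3}=E(u_\ell)$.
Put
\[
f=\sum_{\lambda'\neq\lambda}\lambda'\otimes z_{\lambda'},\qquad
f^{\ell,i}=f+\lambda\otimes z^{\ell,i}.
\]
Conditioned on any value of $\lambda$, each $f^{\ell,i}$ is
distributed as $\sum_{\lambda'}\lambda'\otimes z_{\lambda'}$. So each
$f^{\ell,i}$ is independent of $\lambda$. Neither its distribution
nor that of $f$ depends on $u$.

Let $A_j$ be $A$ with $c_j$ added to its $j$-th column. The random
hyperedge $e$ consists of:
\begin{itemize}
\item[(i)] the points $((f,A),y)$ for all $y\neq Ab_f(u)$;
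\item[(ii)] the points $((f,A_j),A_jb_f(u)+c_j)$ for all $j\in[K]$;
\item[(iii)] for all $\ell$ and $i$, the points
  $((\ell,i,f^{\ell,i},\omega),Q)$ for all cells $Q$ that meet the
  \emph{tube}
  \[
  \phi_{u_\ell}(f^{\ell,i})+\{\tau\lambda+\xi:\ \tau\in\T,\
  \|\tau\|\geq\beta,\ \xi\in\T^t,\ \|\xi\|_\infty\leq\eta\}.
  \]
\end{itemize}

\noindent\emph{Intersections.}
Consider a cell $Q$ in (iii), and let $x_j$ be the $j$-th coordinate
of $\phi_{u_\ell}(f^{\ell,i})$. If $\lambda_j=0$, the $j$-th side of
$Q$ has a point within distance $\eta$ of $x_j$. If $\lambda_j=1$, it
has a point at distance at least $\beta-\eta$ from $x_j$, and hence
none within distance $\eta$, because its length is $1/q$. Thus, for
fixed $u$,
\begin{equation}\label{eq:dir}
\text{every point of type (iii) determines }\lambda.
\end{equation}
Also, $Q$ does not contain $\phi_{u_\ell}(f^{\ell,i})$, as
$\lambda\neq0$. Points of types (i) and (ii) lie outside $C^\circ_u$
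by definition. So $e\cap C^\circ_u=\emptyset$.

Let $u'\neq u$ and $\hat b=b_f(u')-b_f(u)$. If $A\hat b\neq0$, then
$C^\circ_{u'}$ contains a point of type (i). If $A\hat b=0$ and
$\hat b_j=1$ for some $j$, then $A_j\hat b=c_j$, and $C^\circ_{u'}$
contains a point of type (ii). Finally let $\hat b=0$. Choose $\ell$
with $u'_\ell\neq u_\ell$ and put
$\Delta=\phi_{u'_\ell}-\phi_{u_\ell}$. Then
$\|\Delta(f)\|_\infty\leq\eta$. By~\eqref{eq:margin} and additivity,
$\|\Delta(z^{\ell,i})\|\geq\beta$ for some $i$. Since
$\Delta(f^{\ell,i})=\Delta(z^{\ell,i})\lambda+\Delta(f)$, the tube
contains $\phi_{u'_\ell}(f^{\ell,i})$, and $C^\circ_{u'}$ contains a
point of type (iii). So $e\cap C^\circ_{u'}\neq\emptyset$ in every
case.

\medskip\noindent\emph{Weights.}
Give the probes the weights
\[
\nu(f_0,A_0)=2\Pr[f=f_0,A=A_0],\qquad
\nu(\ell,i,f_0,\omega_0)=\frac1R\Pr[f^{\ell,i}=f_0,\omega=\omega_0].
\]
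They do not depend on $u$, and their sum is $2+3a/R\leq3$. We claim
that $\Pr[(P,y)\in e]\leq\nu(P)$ for every point $(P,y)$. For a hash
probe $(f_0,A_0)$, membership requires $f=f_0$, and either $A=A_0$ or
$A_j=A_0$, where $j$ is determined by $c_j=y-A_0b_{f_0}(u)$. For a
grid probe the claim follows from~\eqref{eq:dir}, since $\lambda$ is
uniform and independent of $(f^{\ell,i},\omega)$.

\medskip\noindent\emph{Sizes.}
There are at most $3K$ points of types (i) and (ii). A tube is
covered by $1/\eta=qt$ boxes of side $3\eta$. A side of such a box
contains at most four multiples of $\eta$, each of which is a grid
coordinate with probability $1/t$. The coordinates of $\omega$ are
independent, so a box meets at most $(1+4/t)^t<55$ cells in
expectation. The expected size of $e$ is therefore
$O(K+aqt)=O(a\log^2a)$.

An entry of $f^{\ell,i}$ is a sum of fewer than $2^t$ variables
$2^g$. The largest of the exponents has expectation $O(t)$, and hence
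so does the bit length of the entry. The entries belonging to the $h$
different coordinates of $\Z^h$ form independent and identically
distributed groups. By the law of large numbers, with probability
tending to one as $m\to\infty$, all $f^{\ell,i}$ have self-delimiting
encodings with $O(t^2m)$ bits. The same then holds for $f$, which is
nonnegative and entrywise at most $f^{\ell,i}$. The convergence is
uniform in $u$. Discard all probes whose $f$-component exceeds this
length. For large $m$, the remaining probes have $N\leq2^{O(t^2m)}$
points.

\medskip\noindent\emph{Sampling.}
By the above and Markov's inequality, with probability at least $1/2$
the set $e$ has size $O(a\log^2a)$ and uses no discarded probe.
Condition on this event and draw $M=N^3$ independent copies of $e$.
By Hoeffding's inequality, a point $(P,y)$ lies in more than
$2\nu(P)M+N^2$ of them with probability at most $\exp(-2N)$. So for
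every $u$ we can fix $M$ samples for which this happens to no point.

Let $V$ consist of $\lfloor2\nu(P)M+N^2\rfloor$ clones of each
remaining point $(P,y)$, and let $C_u$ consist of all clones of the
points in $C^\circ_u$. Then $|C_u|\leq6M+N^3=7M$. In the samples for
$u$, replace different occurrences of a point by different clones.
This gives disjoint sets $e_{u,1},\ldots,e_{u,M}$ satisfying (a) and
(b). For (c), one only has to evaluate the probe of $v$ on $u$. \qed
\end{proof}

\noindent\textbf{Choice gadget:} Each element of $V$ will be replaced
by an instance of \textsc{Set Cover}, which has a cheap cover only if
the pointer selects that element. We use the reduction of Lund and
Yannakakis~\cite{LY} with bounded set sizes
(compare~\cite{Trevisan}). We include a proof because we need
soundness for a whole range of budgets.

\begin{lemma}\label{lem:sc}
For every $\Gamma\geq1$ there are $B=2^{O(\Gamma)}$ and a
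polynomial-time algorithm that turns a formula into an indexed family
$\cF$ of subsets of a set $U$ and a positive integer $\kappa\leq|U|$.
Both $U$ and $\kappa$ depend only on the length of the formula. Every
set has at most $B$ elements, every element is in at most $B$ sets,
and:
\begin{itemize}
\item if the formula is satisfiable, then $\kappa$ sets cover $U$;
\item otherwise, for $0\leq x\leq\Gamma$, any $x\kappa$ sets leave at
  least $2^{-16x}|U|$ elements uncovered.
\end{itemize}
\end{lemma}

\begin{proof}
The PCP theorem and parallel repetition~\cite{Raz} give the following
reduction (see~\cite{AL,Feige}). It produces a regular bipartite
graph with edge set $E$, an alphabet $\Sigma$, and a map
$p_e:\Sigma\to\Sigma$ for each edge. The degree and $|\Sigma|$ are at
most $(2\Gamma)^{O(1)}$, and all sizes depend only on the input
length. A labeling of the vertices satisfies $e$ if $p_e$ maps the
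left label to the right label. For a satisfiable formula some
labeling satisfies all edges. Otherwise no labeling satisfies more
than a $1/(64\Gamma^2)$ fraction.

Let $W$ be a list of $2^{O(\Gamma)}$ strings in $\{0,1\}^\Sigma$ in
which every pattern on $l\leq4\Gamma$ coordinates has frequency at
least $4^{-l}$. A random list has this property, by the Chernoff
bound. Put $U=E\times W$, and let $\kappa$ be the number of vertices.
For a left vertex $v$ and a label $s$, take the set
$\{(e,\omega):v\in e,\ \omega_{p_e(s)}=1\}$. For a right vertex, take
$\{(e,\omega):v\in e,\ \omega_s=0\}$. The size bounds are clear, and
a labeling that satisfies all edges gives a cover.

Let the formula be unsatisfiable, and choose $x\kappa$ sets. Let
$l_e$ be the number of chosen sets at the ends of $e$. By regularity
its average is $2x$. If $x\leq1/4$, then at least a fraction
$1-2x\geq2^{-4x}$ of the edges have $l_e=0$, and we are done.
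Otherwise consider the edges with $l_e\leq4x$, which are at least
half of $E$. Label each vertex by a random chosen label, if it has
one. An edge under consideration that is satisfied by some pair of
chosen labels is then satisfied with probability at least
$1/(16\Gamma^2)$. So there are at most $|E|/4$ such edges. For each
of the others, the uncovered pairs $(e,\omega)$ are given by a
consistent pattern on at most $4x$ coordinates. The uncovered
fraction of $U$ is thus at least $\frac14\cdot4^{-4x}\geq2^{-16x}$.
\qed
\end{proof}

Up to $d+1$ of these instances will act on the same blue vertices.
The next lemma stops their partial covers from complementing each
other.

\begin{lemma}\label{lem:mix}
Let $0<\mu\leq1/4$ and $d\geq2$. There is an integer
$\Xi=O(\mu^{-2}\log d)$ such that, for every finite nonempty set $U$,
there are maps $\pi_0,\ldots,\pi_d:U\times[\Xi]\to U$ with the
following properties. The map $\pi_0$ is the projection to $U$. If
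$Z_0,\ldots,Z_d\subseteq U$ and $\prod_t(1-|Z_t|/|U|)\geq\mu$, then
at least $\mu|U|\Xi/2$ elements $\omega$ satisfy
$\pi_t(\omega)\notin Z_t$ for all $t$.
\end{lemma}

\begin{proof}
Choose $\pi_1,\ldots,\pi_d$ uniformly at random. By the Chernoff
bound, a given tuple $(Z_t)_t$ fails with probability at most
$\exp(-\mu|U|\Xi/8)$. The hypothesis implies
$\sum_t|Z_t|\leq|U|\ln(1/\mu)$, so there are at most
$(3d+3)^{|U|\ln(1/\mu)}$ tuples to consider. Apply the union bound.
\qed
\end{proof}

\subsection{The Overall Graph}

Put $\Gamma=18\alpha$ and $\mu=2^{-16\Gamma}$, and take $B$ and $\Xi$
from Lemmas~\ref{lem:sc} and~\ref{lem:mix}. Let
\[
a=\Bigl\lfloor\frac{d}{C_0B\log^2d}\Bigr\rfloor,\qquad
b=\Bigl\lfloor\frac{d-1}{B\Xi}\Bigr\rfloor,\qquad
s=\Bigl\lfloor\frac{\mu b}{40\alpha B}\Bigr\rfloor.
\]
If $C$ is large and $d\geq2^{C\alpha}$, these numbers are at least
$2$, and
\begin{equation}\label{eq:as}
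as\geq d^2/(2^{O(\alpha)}\log^3d).
\end{equation}
Apply Lemma~\ref{lem:thin} with $m=\lceil c_1\log n\rceil$, for a
constant $c_1$ chosen below. Each $e_{u,p}$ has at most $d/B$
elements, which we order arbitrarily. Identify $\{0,1\}^{am}$ with
the field $\F$ of that size. Let $r=ams$, and identify each
$j\in\{0,1\}^r$ with a polynomial over $\F$ of degree less than $s$.
Write $j(1),\ldots,j(b)$ for its values at $b$ fixed field elements.
Distinct polynomials agree at fewer than $s$ of them.

For $\ell\in[b]$ and $v\in V$, let $\varphi_{\ell,v}$ be a formula
that is satisfiable iff there is a $j$ for which all $\psi_{i,j_i}$
are satisfiable and $v\in C_{j(\ell)}$. If $\Phi$ points to $j$, then
$\varphi_{\ell,v}$ is satisfiable iff $v\in C_{j(\ell)}$. By
Lemma~\ref{lem:thin}(c) and the Cook--Levin theorem, these formulas
can be computed from $\Phi$ by polynomial-size circuits. Whatever the
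value of $c_1$, for large $n$ they have length at most $n^{c_0}$,
with $c_0$ absolute. Pad them and the $y_j$ to this length.
Lemma~\ref{lem:sc} turns them into families $\cF_{\ell,v}$ and
$\cF_j$ with a common $U$ and $\kappa$. Now choose $c_1$ so that
$\kappa\leq2^m$.

The graph $H$ has the following vertices.
\begin{itemize}
\item For all $\ell,i\in[b]$, $u\in\F$ and $p\in[M]$, there is a
  \emph{block} $(\ell,u,p,i)$ of blue vertices. It is a copy of
  $U\times[\Xi]$.
\item For all $\ell\in[b]$, $v\in V$ and $F\in\cF_{\ell,v}$, there is
  a red \emph{choice vertex} $(\ell,v,F)$. Whenever $v$ is the $t$-th
  element of some $e_{u,p}$, this vertex is adjacent to
  $\pi_t^{-1}(F)$ in the blocks $(\ell,u,p,i)$, for all $i\in[b]$.
\item For all $j\in\{0,1\}^r$, $p\in[M]$, $i\in[b]$ and $F\in\cF_j$,
  there is a red \emph{instance vertex} $(j,p,i,F)$. It is adjacent
  to $\pi_0^{-1}(F)$ in the blocks $(\ell,j(\ell),p,i)$, for all
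  $\ell\in[b]$.
\item There is a vertex $z$ adjacent to all red vertices.
\end{itemize}
A polynomial-size circuit computes $H$. Let $k=9Mb\kappa$.

\begin{lemma}\label{lem:deg2}
The graph $H$ has degeneracy at most $d$.
\end{lemma}

\begin{proof}
Instance vertices have degree at most $bB\Xi+1\leq d$. Once they are
deleted, a blue vertex has degree at most $|e_{u,p}|\cdot B\leq d$.
Deleting the blue vertices leaves a star. \qed
\end{proof}

\begin{lemma}\label{lem:gap2}
Let $\Phi$ point to $j$. If $y_j$ is satisfiable, then
$\gamma(H)\leq k$. Otherwise $\gamma(H)>\alpha k$.
\end{lemma}

\begin{proof}
Call the $b^2M$ blocks $(\ell,j(\ell),p,i)$ \emph{targets}. Suppose
that $y_j$ is satisfiable. For every $\ell$ and every
$v\in C_{j(\ell)}$, take $\kappa$ choice vertices that form a cover
in $\cF_{\ell,v}$. By Lemma~\ref{lem:thin}(b), these dominate all
blocks other than the targets. For every $p$ and $i$, take $\kappa$
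instance vertices $(j,p,i,F)$ that form a cover in $\cF_j$. These
dominate the targets. Together with $z$ we have used at most
$7Mb\kappa+Mb\kappa+1\leq k$ vertices.

Suppose that $y_j$ is unsatisfiable, but that a dominating set $D$
has size at most $\alpha k$. The \emph{load} of the target
$(\ell,j(\ell),p,i)$ is the set of vertices of $D$ of the form
$(j,p,i,F)$, or of the form $(\ell,v,F)$ with $v\in e_{j(\ell),p}$.
For fixed $\ell$ the sets $e_{j(\ell),p}$ are disjoint, so a vertex
belongs to at most $b$ loads. The average size of a load is therefore
at most $b\alpha k/(b^2M)=9\alpha\kappa$. Hence at least half of the
targets have a load of size at most $\Gamma\kappa$.

Consider such a target. Let $Z_0$ be the union of the sets $F$ of the
instance vertices in its load. For $t\geq1$, let $Z_t$ be the union
of the sets $F$ of the choice vertices $(\ell,v,F)$ in its load,
where $v$ is the $t$-th element of $e_{j(\ell),p}$. If there is no
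$t$-th element, let $Z_t=\emptyset$. Since $e_{j(\ell),p}$ avoids
$C_{j(\ell)}$, all the formulas involved are unsatisfiable.
Lemma~\ref{lem:sc} gives
$\prod_t(1-|Z_t|/|U|)\geq2^{-16\Gamma}=\mu$. By Lemma~\ref{lem:mix},
the load leaves at least $\mu|U|\Xi/2$ vertices of the target
undominated.

In total this gives at least $\mu b^2M|U|\Xi/4$ vertices. Each of
them must belong to $D$ or be dominated by an instance vertex
$(j',p,i,F)$ with $j'\neq j$. Such an instance vertex has neighbors
in fewer than $s$ targets, and at most $B\Xi$ in each. Therefore
\[
\mu b^2M|U|\Xi/4\leq sB\Xi\cdot|D|\leq9\alpha sB\Xi Mb\kappa.
\]
As $\kappa\leq|U|$, this gives $s\geq\mu b/(36\alpha B)$, contrary to
the definition of $s$. \qed
\end{proof}

For large $n$ we have $\log k\leq(C_0+2)m\log^2d$, while $r=ams$. So
Lemmas~\ref{lem:deg2} and~\ref{lem:gap2} give a pointed
$(\alpha,c)$-composition with $c=as/((C_0+2)\log^2d)$. Together
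with~\eqref{eq:as} and Lemma~\ref{lem:comp}, this proves
Theorem~\ref{thm:large}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper Bounds}

Our two kernels start in the same way. They find a small set $Z$
whose domination implies that of the whole graph, by a counting
argument of the kind used in~\cite{PRS} (see also the domination
cores of~\cite{EKMPS}). They differ in which potential dominators
they keep. Implied constants now depend on $d$ and on the desired
ratio $\alpha$.

Given $(G,k)$, compute a dominating set $A$ of size
$a\leq3d\,\gamma(G)$. This is possible in polynomial time in graphs
of arboricity at most $d$~\cite{BU}, and hence in $d$-degenerate
graphs. If $a>3dk$, then $\gamma(G)>k$, and the left side
of~\eqref{eq:lossy} is $1$ for $D=A$. A trivial output then suffices,
so assume $a\leq3dk$.

Orient $G$ so that every out-neighborhood $N^+(v)$ has size at most
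$d$. Put $\kappa=\lceil\alpha a\rceil$ and $P=(d+2)\kappa+1$. Build a
family $\cE$ by scanning the distinct sets $N^+(v)$. A set is added
unless one of its subsets $X$ with $|X|<d$ already lies in
$P^{d-|X|}$ members of $\cE$. Then every $X$ with $|X|\leq d$ lies in
at most $P^{d-|X|}$ members, and in particular $|\cE|\leq P^d$. For
$e\in\cE$, let $Z_e$ consist of $P$ vertices $v$ with $N^+(v)=e$, or
of all of them if there are fewer. Put
\[
Z=\bigcup_{e\in\cE}Z_e,\qquad W=Z\cup\bigcup_{e\in\cE}e.
\]
Then $|W|=O(k^{d+1})$. If a set $D$ dominates $Z$, every $Z_e$ with
$e\cap D=\emptyset$ lies in $D\cup N^+(D)$. Hence
\begin{equation}\label{eq:missed}
\sum_{e\in\cE:\ e\cap D=\emptyset}|Z_e|\leq(d+1)|D|.
\end{equation}

\begin{lemma}\label{lem:core}
If $D$ dominates $Z$ and $|D|\leq\kappa$, then every $v\notin Z$ has
a neighbor in $D\cap W$. In particular, $D$ dominates $G$.
\end{lemma}

\begin{proof}
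If $e=N^+(v)$ is in $\cE$, then $|Z_e|=P$, so $D$ meets $e$
by~\eqref{eq:missed}. Otherwise some $X\subseteq N^+(v)$ with $|X|<d$
lies in $P^{d-|X|}$ members of $\cE$, and so $X\subseteq W$. If $D$
avoided $X$, then at most $\kappa P^{d-|X|-1}$ of these members would
meet $D$, and at most $(d+1)\kappa$ would avoid it. This is fewer
than $P^{d-|X|}$ in total. \qed
\end{proof}

\begin{lemma}\label{lem:lift}
Let $W\subseteq V'\subseteq V(G)$, and suppose that at most
$\alpha\gamma(G)$ vertices of $V'$ suffice to dominate $Z$. Then
dominating sets of $(G',k')=(G[V'],a)$ can be lifted in polynomial
time so that~\eqref{eq:lossy} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, $\gamma(G')\leq\alpha\gamma(G)$. Given $D'$,
return $D=D'$ if $|D'|\leq a$, and $D=A$ otherwise. By
Lemma~\ref{lem:core} again, $D$ dominates $G$. The left side
of~\eqref{eq:lossy} is at most
$|D|/\gamma(G)\leq\alpha\min\{|D'|,a\}/\gamma(G')$, which is at most
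the right side. \qed
\end{proof}

Below, $D^*$ denotes a minimum dominating set of $G$.

\subsection{Ratios close to one}

\begin{theorem}\label{thm:ub-small}
For every $d\geq3$ and $\varepsilon>0$, \DSlong in $d$-degenerate
graphs has a $(1+\varepsilon)$-approximate kernel of size
$O(k^{d(d-1)})$.
\end{theorem}

\begin{proof}
Call $e\in\cE$ \emph{heavy} if $e\neq\emptyset$ and
$|Z_e|\geq(d+1)/\varepsilon$. The union $Z_0$ of the other sets $Z_e$
has size $O(k^d)$.

Let $\cT$ be the family of those sets $N(v)\cap W$ with $v\notin W$
that have exactly $d$ elements. By Lemma~\ref{lem:core}, both $A$ and
$D^*$ meet every member of $\cT$. For $x\in A$, choose a maximal
subfamily $\cT_x$ of members that contain $x$ and are otherwise
pairwise disjoint. Let $F=\{x\in A:|\cT_x|>a\}$. Then
$F\subseteq D^*\cap W$. Define the \emph{trace} of a vertex
$v\notin W$ to be $N(v)\cap(Z_0\setminus F)$. Let $V'$ consist of $W$
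and one vertex for each trace.

There are $O(k^{d(d-1)})$ traces with fewer than $d$ elements. If $t$
vertices outside $W$ have more than $d$ neighbors in $W$, then
counting edges as in~\cite{CGH} gives $(d+1)t\leq d(t+|W|)$, so
$t=O(k^{d+1})$. Every remaining trace belongs to $\cT$, and hence
contains some $x\in A\setminus F$. By maximality, it also contains
one of the at most $(d-1)a$ other vertices used by $\cT_x$. So there
are at most $(d-1)a^2|Z_0|^{d-2}=O(k^{d(d-2)+2})$ such traces. For
$d\geq3$ all these bounds are $O(k^{d(d-1)})$, and $G[V']$ has at
most $d|V'|$ edges.

Replace each vertex of $D^*\setminus W$ by the chosen vertex with the
same trace. The resulting set still dominates $Z_0$. Then add a
vertex from each heavy $e$ that avoids $D^*$. By~\eqref{eq:missed},
this adds at most $\varepsilon\gamma(G)$ vertices. The new set lies
in $V'$ and meets every heavy $e$, so it dominates $Z$. Apply
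Lemma~\ref{lem:lift}. \qed
\end{proof}

\subsection{Large ratios}

\begin{theorem}\label{thm:ub-large}
For every $d\geq1$ and $\alpha\geq2$, \DSlong in $d$-degenerate
graphs has an $\alpha$-approximate kernel of size $O(k^{(d+1)s})$,
where $s=\lceil d\,\ee^{2-\alpha}\rceil$.
\end{theorem}

\begin{proof}
Compute a basic optimal solution of the linear program that minimizes
$\sum_vx_v$ subject to $x\geq0$ and $\sum_{v\in N[z]}x_v\geq1$ for
all $z\in Z$. Its value is at most $\gamma(G)$, and its support has
size at most $|Z|$. Let $V'$ consist of $W$, this support, and one
common neighbor for every set of at most $s$ vertices of $Z$ that has
one. Then $G[V']$ has size $O(k^{(d+1)s})$.

Randomness is used only to verify the hypothesis of
Lemma~\ref{lem:lift}. Put each $v$ into a set $S$ independently with
probability $1-\ee^{-(\alpha-2)x_v}$. Then $S\subseteq V'$, and its
expected size is at most $(\alpha-2)\gamma(G)$. Each $z\in Z$ is left
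undominated by $S$ with probability at most
$\ee^{2-\alpha}\leq s/d$. A vertex $v\in D^*\setminus W$ is not an
out-neighbor of any vertex of $Z$, so it has at most $d$ neighbors in
$Z$. If $S$ leaves $R_v$ of them undominated, then
$\lceil R_v/s\rceil$ vertices of $V'$ suffice to dominate those, and
this number has expectation at most $2$. These vertices, together
with $S$ and $D^*\cap W$, dominate $Z$. Their expected total number
is at most $\alpha\gamma(G)$. \qed
\end{proof}

\begin{remark}\label{rem:two}
Two adaptive oracle queries of size $O(k^{d+1})$ already give ratio
$2$. First ask for a smallest $D_1\subseteq W$ that meets $N^+(z)$
for all but at most $(d+1)a$ vertices $z\in Z$. Then ask for a
smallest $D_2$ that dominates these $O(k)$ exceptions, on which there
are only $O(k^d)$ distinct neighborhoods. Both sets have size at most
$\gamma(G)$, the first by~\eqref{eq:missed}, and their union
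dominates $G$ by Lemma~\ref{lem:core} with $\alpha=2$. Lower bounds
obtained from OR-compositions also apply to adaptive
queries~\cite{DvM}. So, unless \collapse, such compositions cannot
prove Theorem~\ref{thm:large} for $\alpha\geq2$ and large $d$. This
is the reason for using pointers.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS}
N.~Alon, A.~Moitra, and B.~Sudakov.
Nearly complete graphs decomposable into large induced matchings and
their applications. In {\em Proc. STOC}, 2012.

\bibitem{AL}
S.~Arora and C.~Lund.
Hardness of approximations. In {\em Approximation Algorithms for
NP-hard Problems}. PWS, 1996.

\bibitem{BU}
N.~Bansal and S.~W. Umboh.
Tight approximation bounds for dominating set on graphs of bounded
arboricity. {\em Information Processing Letters}, 122, 2017.

\bibitem{BGHSV}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan.
Robust PCPs of proximity, shorter PCPs, and applications to coding.
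{\em SIAM Journal on Computing}, 36(4), 2006.

\bibitem{CGH}
M.~Cygan, F.~Grandoni, and D.~Hermelin.
Tight kernel bounds for problems on graphs with small degeneracy.
{\em ACM Transactions on Algorithms}, 13(3), 2017. arXiv:1305.4914.

\bibitem{DvM}
H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the
polynomial-time hierarchy collapses. {\em Journal of the ACM}, 61(4),
2014.

\bibitem{Dinur}
I.~Dinur.
The PCP theorem by gap amplification. {\em Journal of the ACM},
54(3), 2007.

\bibitem{EKMPS}
E.~Eiben, M.~Kumar, A.~E. Mouawad, F.~Panolan, and S.~Siebertz.
Lossy kernels for connected dominating set on sparse graphs.
{\em SIAM Journal on Discrete Mathematics}, 33(3), 2019.
arXiv:1706.09339.

\bibitem{Feige}
U.~Feige.
A threshold of $\ln n$ for approximating set cover. {\em Journal of
the ACM}, 45(4), 1998.

\bibitem{FGLSS}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
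Interactive proofs and the hardness of approximating cliques.
{\em Journal of the ACM}, 43(2), 1996.

\bibitem{FLNRRS}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and
A.~Samorodnitsky.
Monotonicity testing over general poset domains. In {\em Proc. STOC},
2002.

\bibitem{FLLSTZ}
F.~V. Fomin, T.-N. Le, D.~Lokshtanov, S.~Saurabh, S.~Thomass\'e, and
M.~Zehavi.
Lossy kernelization for (implicit) hitting set problems. In
{\em Proc. ESA}, 2023. arXiv:2308.05974.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP. In
{\em Proc. STOC}, 2008.

\bibitem{GS}
Y.~Gurevich and S.~Shelah.
Nearly linear time. In {\em Logic at Botik}, LNCS 363, 1989.

\bibitem{NPcoNP}
Kernelization lower bounds under NP $\neq$ coNP.
Preprint, arXiv:2612.25558, 2026.

\bibitem{LPRS}
D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh.
Lossy kernelization. In {\em Proc. STOC}, 2017. arXiv:1604.04111.

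\bibitem{LY}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems. {\em Journal
of the ACM}, 41(5), 1994.

\bibitem{PRS}
G.~Philip, V.~Raman, and S.~Sikdar.
Polynomial kernels for dominating set in graphs of bounded degeneracy
and beyond. {\em ACM Transactions on Algorithms}, 9(1), 2012.

\bibitem{PF}
N.~Pippenger and M.~J. Fischer.
Relations among complexity measures. {\em Journal of the ACM}, 26(2),
1979.

\bibitem{PRWW}
G.~Puccetti, P.~Rigo, B.~Wang, and R.~Wang.
Centers of probability measures without the mean. {\em Journal of
Theoretical Probability}, 32, 2019. arXiv:1704.02660.

\bibitem{Raz}
R.~Raz.
A parallel repetition theorem. {\em SIAM Journal on Computing},
27(3), 1998.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles. In
{\em Combinatorics (Keszthely, 1976)}. North-Holland, 1978.

\bibitem{Spielman}
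D.~A. Spielman.
Linear-time encodable and decodable error-correcting codes.
{\em IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem{Trevisan}
L.~Trevisan.
Non-approximability results for optimization problems on bounded
degree instances. In {\em Proc. STOC}, 2001.

\end{thebibliography}

\end{document}
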